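# A short proof of the Gazit–Krivelevich theorem on the choice number of complete multipartite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of the Gazit–Krivelevich asymptotic formula for the choice number of $K_{n_0,\dots,n_s}$. It treats the bipartite and multipartite theorems together, under a weaker hypothesis. The proof shows that, up to an error $O(\log r/r)$, the graph is $r$-choosable exactly when $\sum_i(1-n_i^{-1/r})<1$. A short supplement determines the choice number asymptotically for all part sizes, when the number of parts is fixed.

## 1. Introduction

A graph $G$ is *$r$-choosable* if it can be properly colored from any assignment of lists of $r$ colors to its vertices. The least such $r$ is the *choice number* $\operatorname{ch}(G)$.

Throughout, $G=K_{n_0,\dots,n_s}$ has parts $V_0,\dots,V_s$ of sizes $1\le n_0\le\dots\le n_s$, where $s\ge1$ is fixed. We write
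$$k=s+1,\qquad m=n_{s-1},\qquad n=n_s .$$
We assume $m\ge2$, since otherwise $\operatorname{ch}(G)=k$. Asymptotic statements refer to $n\to\infty$.

### Known results

Erdős, Rubin and Taylor [6] proved that $\operatorname{ch}(K_{n,n})\sim\log_2 n$. For $k$ parts of equal size $n$, Alon [1] found the order of magnitude $k\ln n$. The asymptotics for a growing number of equal parts are due to Shabanov [9] and Alon [2]. Alon, Cambie and Kang [3] and Zhu [10] studied complete bipartite graphs with different list sizes on the two sides. For unequal parts, the best asymptotic result I know is the following.

**Theorem GK** (Gazit and Krivelevich [8, Theorems 1 and 4]). *Let $n_0\ge2$, and let $x_0$ be the unique root in $[1,\infty)$ of*
$$sx-1-\sum_{j=0}^{s-1}x^{\,1-\ln n_j/\ln n}=0. \tag{1}$$
*Then $\operatorname{ch}(G)=(1+o(1))\ln n/\ln x_0$, provided that either*

*(i) $s=1$ and $n_0=(\log_2 n)^{\omega(1)}$, or*

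*(ii) $n_0=(\log_2 n)^{\alpha}$ with $\alpha\ge2\sqrt{\log_2 n/\log_2\log_2 n}$.*

I know of no earlier proof of this theorem other than the one in [8].

### What is new

For $y>0$ put
$$F(y)=\sum_{i=0}^{s}\bigl(1-n_i^{-1/y}\bigr).$$
This function is continuous and strictly decreasing. Its limit at $0$ is at least $2$, and its limit at infinity is $0$. So there is a unique $\rho>0$ with $F(\rho)=1$.

The substitution $x=n^{1/y}$ turns the left side of (1) into $x\,(F(y)-1)$, and $x=1$ is not a root. Hence
$$\rho=\frac{\ln n}{\ln x_0}.$$

**Theorem 1.** *Let $\varepsilon=25k\ln\ln n/\ln m$. If $\varepsilon\le1/4$ and $n$ is large enough in terms of $k$, then*
$$(1-\varepsilon)\rho<\operatorname{ch}(G)<(1+\varepsilon)\rho+1 .$$
*In particular, $\operatorname{ch}(G)=(1+o(1))\rho$ whenever $\ln m/\ln\ln n\to\infty$.*

Since $m\ge n_0$, each of (i) and (ii) implies $\ln m/\ln\ln n\to\infty$. Thus Theorem 1 contains Theorem GK in full. It imposes only the weaker growth condition from (i), and only on the second largest part.

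The main contribution is the short, self-contained proof of Theorem 1 in Section 2. Section 3 compares it with the original. Section 4, which is not needed for Theorem GK, removes the growth condition altogether.

**Theorem 2.** *Let $N=n_0+\dots+n_{s-1}$. Uniformly in $n_0,\dots,n_{s-1}$,*
$$\operatorname{ch}(G)=(1+o(1))\min\{\rho,\;N+1\}.$$

## 2. Proof of Theorem 1

The idea is that, with lists of size $r$, the part $V_i$ needs about a fraction $1-n_i^{-1/r}$ of the colors, regardless of the other parts. So $F(r)$ is the total demand, and what matters is whether it exceeds $1$.

**Proposition.** *Let $r\ge2$ be an integer with $|F(r)-1|\ge 6k\ln r/r$. Then $G$ is $r$-choosable if and only if $F(r)<1$.*

*Proof.* Put $q_i=n_i^{-1/r}\le1$ and $\delta=|F(r)-1|/k$. Then $1/r<6\ln r/r\le\delta<1$.

**Suppose $F(r)<1$.** The numbers $1-q_i+\delta$ are positive and sum to $1$. Given lists of size $r$, allot each color independently to one part, choosing $V_i$ with probability $1-q_i+\delta$. The expected number of vertices whose list contains no color allotted to their own part is
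$$\sum_i n_i(q_i-\delta)^r=\sum_i(1-\delta/q_i)^r\le ke^{-\delta r}\le k/r^6<1 .$$
The last step holds because $k/r<k\delta\le1$. So for some allotment, every vertex can take a color allotted to its own part. This is a proper coloring.

**Suppose $F(r)>1$.** Take a palette of $r^2$ colors. Fix $i$, and give the vertices of $V_i$ independent, uniformly random $r$-subsets of the palette as lists. Call a set $A$ of colors *large* if $|A|\ge(q_i+\delta)r^2$. The expected number of these lists contained in a given large set $A$ is
$$n_i\prod_{j=0}^{r-1}\frac{|A|-j}{r^2-j}\;\ge\; n_i\Bigl(q_i+\delta-\frac1r\Bigr)^r\;\ge\;\Bigl(1+\delta-\frac1r\Bigr)^r\;\ge\; e^{(\delta r-1)/2}\;\ge\; r^2 .$$
Here we used $1+z\ge e^{z/2}$ for $0\le z\le1$, and then $r^3/\sqrt e\ge r^2$. By independence, $A$ contains none of the lists with probability at most $e^{-r^2}$. There are at most $2^{r^2}$ large sets, so we can fix the lists on $V_i$ so that every large set contains one of them.

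Do this for each $i$, and consider any coloring from these lists. The set of colors not used on $V_i$ contains no list of $V_i$, so it has fewer than $(q_i+\delta)r^2$ elements. Thus $V_i$ uses more than $(1-q_i-\delta)r^2$ colors. These bounds sum to $(F(r)-k\delta)r^2=r^2$, the size of the palette. So two parts share a color, and the coloring is not proper. ∎

*Proof of Theorem 1.* The two largest terms of $F$, and the inequality $1-e^{-z}\le z$, give
$$2\bigl(1-m^{-1/\rho}\bigr)\le F(\rho)=1\le \frac{k\ln n}{\rho}.$$
Hence $m^{-1/\rho}\ge1/2$ and $\log_2m\le\rho\le k\ln n$. In particular $\rho\to\infty$, since $\varepsilon\le1/4$ forces $m\to\infty$.

Let $r$ be either $r_-=\lfloor(1-\varepsilon)\rho\rfloor$ or $r_+=\lceil(1+\varepsilon)\rho\rceil$. For large $n$ we have $2\le\rho/2\le r\le2k\ln n$. All terms of $F$ are nonincreasing, and on $[0,2/\rho]$ the derivative of $u\mapsto m^{-u}$ has absolute value at least $\frac14\ln m$. Therefore, for large $n$,
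$$|F(r)-1|\;\ge\;\bigl|m^{-1/r}-m^{-1/\rho}\bigr|\;\ge\;\frac{\ln m}{4}\Bigl|\frac1r-\frac1\rho\Bigr|\;\ge\;\frac{\varepsilon\ln m}{4r}\;=\;\frac{25k\ln\ln n}{4r}\;\ge\;\frac{6k\ln r}{r}.$$
Since $F(r_-)>1>F(r_+)$, the Proposition gives $r_-<\operatorname{ch}(G)\le r_+$. As $\operatorname{ch}(G)$ is an integer, the theorem follows. ∎

This completes the proof of Theorem GK.

## 3. Comparison with the original proof

The two random experiments are classical. Random partitions of the colors, and random $r$-subsets of a set of order $r^2$ points, go back to Erdős's work on property B [4, 5]. Both experiments are used in [1, 2, 8]. The choice of lists for one part is the standard probabilistic covering argument; see [7, Chapter 13] and [3]. The simplification lies in how the unequal parts are balanced.

In [8] the numbers $q_i$ are *rescaled* by a common factor so that they sum to $s$. The smallest of them may tend to $0$, so the palette is enlarged to compensate, to
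$$t=\Bigl(\frac1s\sum_{j=0}^s(n_s/n_j)^{1/r}-1\Bigr)r^2$$
colors. Here the $q_i$ are instead *shifted* by a common amount $\pm\delta$. The shift absorbs the error $1/r$ caused by sampling without replacement, however small $q_i$ is. As a result, the following steps of [8] disappear.

1. **Controlling the palette.** In [8], bounds on the root $x_0$ (Lemmas 3.2 and 6.2) feed into an estimate of $t$, which must then be compared with the expected number of lists in a set (Claims 3.5 and 6.5). Our palette always has $r^2$ colors, and $n_i$ cancels from the only estimate needed.

2. **Estimating falling factorials to within a constant factor** (Claims 3.4 and 6.4). The trivial bound $(|A|-j)/(r^2-j)\ge(|A|-r)/r^2$ suffices.

3. **Proving that each part's quota of colors is nonnegative** (in Lemma 6.3). This is where [8] uses the stronger hypothesis (ii). In our argument a negative value of $1-q_i-\delta$ is harmless.

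4. **A separate analysis for the upper bound** (Lemmas 2.2 and 5.2, and the perturbed equation of Theorem 5). Our two bounds come from one criterion and one application of the mean value theorem.

## 4. All part sizes: proof of Theorem 2

Coloring greedily, with $V_s$ last, shows that $\operatorname{ch}(G)\le N+1$. Put $L=\ln n$. If $\ln m\ge(\ln L)^2$, then Theorem 1 gives $\operatorname{ch}(G)=(1+o(1))\rho$. Together with $\operatorname{ch}(G)\le N+1$, this proves the claim in that range.

Now suppose $\ln m<(\ln L)^2$, and put $\lambda=L/\ln L$. Fix $c>0$ and let $r=\lceil c\lambda\rceil$. Then
$$F(r)-1=\sum_{i<s}\bigl(1-n_i^{-1/r}\bigr)-n^{-1/r}=L^{-1+o(1)}-L^{-1/c+o(1)},$$
because the sum lies between $1-2^{-1/r}$ and $s(\ln L)^2/r$. For large $n$ we conclude the following.

- If $c<1$, then $F(r)>1$, so $\rho>r$.
- If $c>1$, then $1-F(r)=L^{-1/c+o(1)}$, which exceeds $6k\ln r/r=L^{-1+o(1)}$. So $\rho<r$, and the Proposition gives $\operatorname{ch}(G)\le r$.

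Since $c$ can be arbitrarily close to $1$, we obtain
$$\rho=(1+o(1))\lambda\qquad\text{and}\qquad\operatorname{ch}(G)\le(1+o(1))\min\{\lambda,N+1\}.$$

For the matching lower bound, let $a=\min\{\lfloor\lambda\rfloor,N\}$. Since $a^a\le L^{\lambda}=n$, the graph $G$ contains $K_{a,a^a}$. This graph is not $a$-choosable, by the classical example from [6]: give the $a$ vertices on one side disjoint lists of size $a$, and give the vertices on the other side the $a^a$ transversals of these lists. Any coloring of the first side uses up the entire list of some vertex on the second. Hence
$$\operatorname{ch}(G)\ge a+1\ge\min\{\lambda,N+1\}.$$
All the estimates are uniform in $n_0,\dots,n_{s-1}$, so Theorem 2 follows. ∎
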